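# A Stable Vacuum of New General Relativity without Strong Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stability of New General Relativity on all homogeneous and isotropic backgrounds. For non-negative energy density and $c_{\rm vec}\neq0$, exactly one case besides general relativity propagates all of its degrees of freedom with positive short-wave energy. It is the Type 3 theory with $-c_{\rm vec}>c_{\rm ten}>0$, on one of the two spatially open branches. We then go beyond linear order. Around the vacua of this branch the exact Cauchy problem is well posed, and all five linear modes extend to exact solutions. One of these vacua has a flat metric, and we prove that it is nonlinearly stable for all future time. The main tool is an exact equivalence between Type 3 and a theory of massive gravity.

## I. Introduction

New General Relativity (NGR) is the family of parity-preserving teleparallel theories that are quadratic in torsion [1]. It contains the teleparallel equivalent of general relativity (TEGR). Its other members break local Lorentz invariance and carry additional degrees of freedom (dof). Such a theory is under perturbative control only on a background where all of these appear in the quadratic action with positive energy. A dof that is missing from the quadratic action is called strongly coupled.

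Bahamonde, Blixt, Dialektopoulos and Hell [2] showed that Types 2, 3 and 8 are free of linear instabilities around the trivial Minkowski tetrad. Each of them, however, has fewer linear modes there than nonlinear dof [2–4]. Type 3 shows three out of five. On spatially flat Friedmann–Lemaître–Robertson–Walker (FLRW) backgrounds, the two missing modes were reported to propagate in [5,6] and found to be absent in [7,8]. With spatial curvature, tensor modes were studied in [9], and curvature is known not to cure strong coupling in $f(T)$ gravity [10].

In this paper we obtain three results:

1. a classification on flat, closed and open FLRW backgrounds, which singles out one branch of Type 3 with five healthy modes;
2. nonlinear well-posedness around the vacua of that branch, with no dof missing at linear order;
3. global nonlinear future stability of its flat vacuum.

To our knowledge, the last is the first nonlinear stability theorem for an NGR theory other than TEGR.

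We identify Type 3 with a member of the generalized family [12] of de Rham–Gabadadze–Tolley (dRGT) massive gravity [11], and several ideas come from that subject. Open universes with five linear modes were found for other members of the family in [12,13]. Our algebraic constraints are analogues of those in [14]. For minimal dRGT theory, strong hyperbolicity was proved on Minkowski space, and conjectured nearby, in [15]. We also use Friedrich's treatment of the Bianchi identity [16]. The counterpart of our last result in general relativity is the stability of the Milne model [17].

Sec. II introduces the theory and its backgrounds. Sec. III treats linear perturbations, Sec. IV gives the classification and the nonlinear analysis, and Sec. V concludes. The signature is $(-,+,+,+)$, capital indices refer to the tetrad, and $\nabla$ and all curvatures are those of the Levi-Civita connection.

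## II. New General Relativity

For a tetrad $e_A$ with coframe $\theta^A$, in the Weitzenböck gauge, define
$$
\begin{aligned}
&\omega_{ABC}=g(\nabla_{e_A}e_B,e_C),\qquad \phi_A=\tfrac13\nabla_\mu e_A{}^\mu,\qquad X_{AB}=e_A(\phi_B),\\
&w_{ABC}=\omega_{ABC}-\eta_{AC}\phi_B+\eta_{AB}\phi_C .
\end{aligned}\tag{1}
$$
Up to a sign, $3\phi_A$ is the torsion vector, and $w$ is the traceless part of $\omega$. Write $X=X^A{}_A$ and $w\cdot w=w_{ABC}w^{CBA}$. The Ricci identity applied to $e_B$ gives
$$
R=-6X-12\phi^2-w\cdot w,\qquad \nabla_\mu\phi^\mu=X+3\phi^2. \tag{2}
$$

The NGR Lagrangian is $c_{\rm axi}T_{\rm axi}+c_{\rm vec}T_{\rm vec}+c_{\rm ten}T_{\rm ten}$, with $c_{\rm ten}>0$ as in [2]. We fix its overall factor so that the graviton has the Einstein–Hilbert kinetic term with $8\pi G=1$. Up to a divergence, it becomes
$$
\mathcal L=\tfrac12R+3\gamma\phi^2-\tfrac{\beta}{2}\,\omega_{[ABC]}\omega^{[ABC]}+\mathcal L_m,\qquad
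\gamma=-1-\frac{c_{\rm vec}}{c_{\rm ten}},\quad \beta=1-\frac{4c_{\rm axi}}{9c_{\rm ten}}. \tag{3}
$$
With $\Gamma=1+\gamma$, Eq. (2) gives the equivalent form
$$
\mathcal L=\tfrac{\Gamma}{2}R+\tfrac{\gamma}{2}\,w\cdot w-\tfrac{\beta}{2}\,w_{[ABC]}w^{[ABC]}+\mathcal L_m. \tag{4}
$$

We assume $\Gamma\ne0$. This excludes Types 5 and 8, which cannot reproduce the Friedmann equations [2]. Besides TEGR ($\beta=\gamma=0$), there remain Type 1 ($\beta\gamma\neq0$), Type 2 ($\gamma=0$) and Type 3 ($\beta=0$). They have 8, 6 and 5 nonlinear dof, respectively [3].

### A. Type 3 as massive gravity

For $\beta=0$, treat $\phi^A$ as four independent scalars and consider
$$
\mathcal L=\tfrac12R-2\gamma\, e_A{}^\mu\partial_\mu\phi^A-3\gamma\phi^2+\mathcal L_m. \tag{5}
$$
Their equation of motion is the definition of $\phi_A$ in (1), and substituting it returns (3). The tetrad equation is
$$
G_{AB}-T_{AB}=2\gamma(X_{AB}-\eta_{AB}X)-3\gamma\phi^2\eta_{AB}. \tag{6}
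$$
Its antisymmetric part makes $X_{AB}$ symmetric. Hence $X^A{}_B$ is a square root of $g^{-1}f$, where $f_{\mu\nu}=\partial_\mu\phi^A\partial_\nu\phi_A$. This is the usual elimination of Lorentz Stückelberg fields [18], and it turns (5) into
$$
\mathcal L=\tfrac12R-2\gamma\,{\rm tr}\sqrt{g^{-1}f}-3\gamma\phi^2+\mathcal L_m .
$$
Type 3 is therefore minimal dRGT gravity with a quadratic potential, and its Stückelberg fields are the components of the torsion vector. On the trivial tetrad $f$ vanishes. This suggests looking for backgrounds on which $X_{AB}$ is invertible.

### B. Cosmological backgrounds

Let $g=a^2(-d\tau^2+\hat g)$, where $\hat g$ has curvature $K$ and covariant derivative $D_i$. Primes and dots denote derivatives with respect to $\tau$ and cosmic time $t$, and $\mathcal H=aH=a'/a$. Matter consists of barotropic fluids with $\rho_I+p_I>0$ and $c_I^2\ge0$. The totals $\rho$ and $p$ also include a cosmological constant $\Lambda$.

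The homogeneous and isotropic teleparallel geometries fall into two families [19].

- The **vector branch** has $K=-s^2$ with $s\in\{0,\pm1\}$. For $s=0$, $\theta^A=a\,dx^A$. For $s=\pm1$,
$$
\theta^A=a\,(n^Ad\tau-s\,dn^A), \tag{7}
$$
where $n^A$ embeds $\mathbb H^3$ as the unit hyperboloid.
- The **axial branch** has $K=1$. Here $e_0$ is comoving, and the spatial triad is an invariant frame of $S^3$ with $\omega_{abc}=\mu\,\epsilon_{abc}/a$, $\mu=\pm1$.

On the vector branch the coframe is $ae^{s\tau}$ times a closed one, so $w=0$. With $\sigma=s/a$, we find $\phi^A=-(H+\sigma)n^A$ and, for every $\beta$,
$$
3\Gamma(H^2-\sigma^2)=\rho,\qquad 2\Gamma(\dot H+\sigma^2)=-(\rho+p). \tag{8}
$$
The matrix $X^A{}_B$ has the temporal eigenvalue $x+(\rho+p)/2\Gamma$ and the triple spatial eigenvalue $x$, where
$$
x=\sigma(H+\sigma),\qquad\text{and we set}\qquad m^2=2\gamma x. \tag{9}
$$

## III. Linear perturbations around FLRW spacetimes

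We call a mode healthy if the leading short-wave part of its reduced Hamiltonian is positive. We work on the vector branch unless stated otherwise.

Perturb the tetrad as $e_A{}^\nu=\bar e_A{}^\mu(\delta_\mu^\nu+b_\mu{}^\nu-\frac12h_\mu{}^\nu)$, with $b$ antisymmetric and $h$ symmetric. Indices and derivatives now refer to the static metric $g/a^2$. Linearizing (1), we find that $a\,\delta w$ is the traceless part of
$$
W_{\mu\nu\rho}=\nabla_\mu b_{\nu\rho}+\nabla_{[\nu}h_{\rho]\mu}+s\delta^0_\nu\left(b_{\mu\rho}-\tfrac12h_{\mu\rho}\right)-s\delta^0_\rho\left(b_{\mu\nu}-\tfrac12h_{\mu\nu}\right).
$$
Since $w$ vanishes on the background, the quadratic part of (4) is that of general relativity with squared Planck mass $\Gamma$, plus
$$
\frac{a^2}{2}\Big[\gamma\big(W_{\mu\nu\rho}W^{\rho\nu\mu}-\tfrac13W_\nu W^\nu\big)-\beta\, W_{[\mu\nu\rho]}W^{[\mu\nu\rho]}\Big],\qquad W_\nu=W^\mu{}_{\nu\mu}. \tag{10}
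$$
We expand in real harmonics with $D^2=-k^2$ and drop total derivatives.

### A. Tensor perturbations

Here $W_{i0j}=\frac12(h'_{ij}-sh_{ij})$ and $W_{kij}=D_{[i}h_{j]k}$. Thus (10) equals $\frac{\gamma}{8}a^2[(k^2+3K)h^2-(h'-sh)^2]$. Adding $\frac{\Gamma}{8}a^2[h'^2-(k^2+2K)h^2]$ gives
$$
\mathcal L_T=\frac{a^2}{8}\left[h'^2-(k^2+2K+a^2m^2)h^2\right]. \tag{11}
$$
So $m$ is the graviton mass. On $\mathbb H^3$, tensor harmonics have $k^2\geq3$.

### B. (Pseudo)scalar perturbations

The pseudoscalar is $b_{ij}=\epsilon_{ijk}V^k$ with $V$ longitudinal. Its Lagrangian is
$$
a^4m^2V^2+\tfrac{\beta}{3}a^2\left[(V'-2sV)^2-k^2V^2\right].
$$

#### 1. Type 2

The true scalars do not enter the $\beta$ term, so they behave as in general relativity. The pseudoscalar is the only gravitational mode in this sector.

#### 2. Type 3

Now the pseudoscalar does not propagate. For the scalars we take the lapse $ae^A$, the shift $D^iB$, the spatial metric $a^2e^{2\zeta}\hat g$, and $b_{0i}=-\frac12D_iB$. This gauge is reached algebraically and leaves no residual freedom. We have
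$$
W_{00i}=D_i(A-sB),\qquad W_{i0j}=-D_iD_jB+\text{trace},\qquad W_{kij}=2D_{[i}\zeta\,\hat g_{j]k}.
$$
With $\kappa^2=k^2-3K$, Eq. (10) becomes $\frac{\gamma}{3}a^2k^2[(A-\zeta-sB)^2-\kappa^2B^2]$.

Let $\delta_I$ be the fractional perturbation of the particle number per coordinate volume, and let $-D_iu_I$ be the fluid velocity relative to the slicing. Set $\nu_I=\delta_I-3\zeta$ and $\varrho_I=a^2(\rho_I+p_I)$. Adding the expansion of the ADM and fluid actions, and using (8), we obtain
$$
\begin{aligned}
\frac{\mathcal L_S}{a^2}={}&-3\Gamma\big(\zeta'-\mathcal HA+\tfrac13k^2B\big)^2+\tfrac13k^2\kappa^2B^2+\Gamma\kappa^2(2A\zeta+\zeta^2)+\tfrac{\gamma}{3}k^2(A-\zeta-sB)^2\\
&-\sum_I\varrho_I\Big[u_I\delta_I'+k^2Bu_I+A\nu_I+\tfrac12c_I^2\nu_I^2+\tfrac12k^2u_I^2\Big].
\end{aligned}
$$

Denote the momentum of $\zeta$ by $a^2P$, and define
$$
\mathcal C=2\Gamma\kappa^2\zeta-\mathcal HP-\sum\varrho_I\nu_I,\qquad \mathcal J=\tfrac13P-\sum\varrho_Iu_I .
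$$
The lapse and shift equations give
$$
A-\zeta-sB=-\frac{3\,\mathcal C}{2\gamma k^2},\qquad B=-\frac{3(k^2\mathcal J+s\,\mathcal C)}{2k^2\kappa^2}.
$$
The reduced Hamiltonian is then
$$
\frac{H_S}{a^2}=\frac{3\,\mathcal C^2}{4\gamma k^2}+\frac{3(k^2\mathcal J+s\,\mathcal C)^2}{4k^2\kappa^2}-\zeta\mathcal C-\frac{P^2}{12\Gamma}-\Gamma\kappa^2\zeta^2+\frac12\sum\varrho_I(c_I^2\nu_I^2+k^2u_I^2). \tag{12}
$$

As $k\to\infty$ at fixed $P$, $k\zeta$, $\nu_I$ and $ku_I$, the fluids decouple and the gravitational part tends to
$$
\frac{\gamma}{12\Gamma}P^2+\frac{3\Gamma}{\gamma}k^2\zeta^2 .
$$
There is one gravitational scalar, and it is luminal. It is healthy precisely when $\gamma\Gamma>0$, which is the Minkowski condition of [2].

Without fluids, Hamilton's equations read
$$
(a^2\mathcal C)'=a^2(\Gamma s\,\mathcal C+\gamma k^2\mathcal J),\qquad
\mathcal J'=-\Gamma s\mathcal J-\frac{k^2+\Gamma(3+\gamma)s^2}{\gamma k^2}\,\mathcal C .
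$$
Eliminating $\mathcal C$ leaves a Klein–Gordon equation:
$$
\mathcal J''+2\mathcal H\mathcal J'+(k^2+2\Gamma a^2x)\mathcal J=0. \tag{13}
$$

### C. Vector perturbations

We use the gauge $h_{ij}=0$ and write $h_{0i}=S_i$, $b_{0i}=U_i-\frac12S_i$ and $b_{ij}=\epsilon_{ijk}V^k$. The fluid vorticity is conserved, and we set it to zero. Let $\lambda$ be the eigenvalue of the curl, whose sign is the helicity, and let $q^2=\lambda^2-4K$. Then
$$
\begin{aligned}
W_{00i}&=U_i'+s(U-S)_i, & W_{i0j}&=D_{(i}(U-S)_{j)}+\epsilon_{ijk}(\tfrac12\lambda U+sV)^k,\\
W_{0ij}&=\epsilon_{ijk}(V'+\tfrac12\lambda S)^k, & W_{kij}&=\epsilon_{ijl}D_kV^l .
\end{aligned}
$$
The Einstein term contributes $\frac14\Gamma a^2q^2S^2$. Integrating by parts in (10), we find
$$
\begin{aligned}
\frac{\mathcal L_V}{a^2}={}&\tfrac14q^2S^2+\tfrac{\beta}{3}\big(V'-2sV-\lambda U+\tfrac12\lambda S\big)^2\\
&+\gamma\Big[\tfrac13\big(U'+s(U-S)+\lambda V\big)^2+2\mathcal H\lambda UV+2a^2xV^2+s^2U(2S-U)\Big].
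\end{aligned}\tag{14}
$$
The terms with two derivatives are the same on the axial branch.

#### 1. Type 1

Introduce the momenta $a^2p_U$ and $a^2p_V$, and eliminate $S$. For $|\lambda|\to\infty$ at fixed $p_U$, $p_V$, $\lambda U$ and $\lambda V$, both branches give
$$
\frac{H_V}{a^2}\to\frac{3p_U^2}{4\gamma}+\frac{(3+\beta)p_V^2}{4\beta}+\lambda(Up_V-Vp_U).
$$
This is linear in $U$ and $V$, and hence indefinite. The instability of [2] therefore persists on every FLRW background.

#### 2. Type 2

On the vector branch, the $U$ equation sets the $\beta$ term of (14) to zero, so no vector mode propagates.

On the axial branch, the background value of $\omega_{[123]}$ multiplies its second variation. In the static frame, the pull-back of $\theta^A\wedge d\theta_A$ to a slice is $-6\,\omega_{[123]}$ times the volume form. A boost $U$ and a rotation $V$ change its coefficient by $\lambda(V^2-U^2)$, up to quadratic terms without derivatives. Hence $\mathcal L_V/a^2$ acquires the term $\beta\mu\lambda(V^2-U^2)$. The other changes are of relative order $1/\lambda$ in the coefficients. Eliminating $U$ and $S$ gives
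$$
\frac{H_V}{a^2}=-\beta\mu\lambda\Big(V^2+\frac{p_V^2}{4\beta^2}\Big)+O(\lambda^0).
$$
One of the two helicities is a ghost.

#### 3. Type 3

On the axial branch, $\phi_0$ does not depend on $V$. The components $\phi_a$ vanish on the background and contain $V$ through $({\rm curl}+2\mu)V$. Apart from the constant rotations, this operator has no kernel, so $V$ is auxiliary and removes $\phi_a\phi^a$ from (3). The remaining vector Lagrangian is $\frac14a^2q^2S^2+\gamma a^4\dot HU^2$, which has no dynamics. In the scalar gauge used above, $\zeta$ is the only gravitational variable with a time derivative. There are thus at most three modes.

On the vector branch, replace $\frac13(\cdots)^2$ in (14) by $2Q(\cdots)-3Q^2$. The $V$ equation is
$$
\lambda(Q+\mathcal HU)+2a^2xV=0 .
$$
If $x=0$, it forces $Q=-\mathcal HU$. What remains of $\mathcal L_V/a^2$ is $\frac14q^2S^2+\gamma[\mathcal H'-(\mathcal H+s)^2]U^2$, again without dynamics. In particular, flat FLRW has no vector modes. This agrees with [7,8] and disagrees with [5,6].

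If $x\ne0$, the same equation determines $V$. Substituting it, together with $Q=a^2xF-\mathcal HU$ and $U=sF+Y$, gives
$$
\mathcal L_V=\tfrac14a^2q^2S^2-a^4m^2\Big[Y(F'-S)+c_V^2Y^2+\tfrac14q^2F^2\Big],\qquad c_V^2=1+\frac{\rho+p}{4\Gamma x}.
$$
The momentum of $F$ is $\pi=-a^4m^2Y$. After eliminating $S$,
$$
H_V=\frac{c_V^2q^2+a^2m^2}{a^4m^2q^2}\,\pi^2+\frac14a^4m^2q^2F^2. \tag{15}
$$
Both helicities now propagate. Given $\gamma\Gamma>0$, they are healthy precisely when $m^2>0$.

## IV. The healthy branch and absence of strong coupling

### A. Classification

The only candidate left is Type 3 in an open universe, with $\gamma\Gamma>0$ and $\gamma x>0$. Suppose that $\rho\geq0$. If $\gamma<-1$, Eq. (8) gives $H^2\le\sigma^2$, so $x\geq0$ and $m^2\le0$. If $\gamma>0$, then $H^2\ge\sigma^2$, and $x>0$ is equivalent to $\sigma H>0$. Since $H$ cannot vanish, this condition holds at all times if it holds at one. Table I summarizes the outcome.

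| Theory | Nonlinear dof | Flat | Closed | Open |
|---|---|---|---|---|
| Type 1 | 8 | unstable | unstable | unstable |
| Type 2 | 6 | 3 modes | unstable | 3 modes |
| Type 3 | 5 | 3 modes | at most 3 modes | 5 healthy modes iff $\gamma>0$, $\sigma H>0$ |

*Table I. Gravitational modes on FLRW backgrounds with $\rho\ge0$. "Unstable" means that the short-wave energy is not bounded below.*

**Result 1.** *Consider an NGR theory other than TEGR, with $c_{\rm ten}>0$ and $c_{\rm vec}\ne0$, on an FLRW solution with $\rho\ge0$. All of its dof propagate and are healthy if and only if $c_{\rm ten}=\frac49c_{\rm axi}$, $-c_{\rm vec}>c_{\rm ten}$, and the tetrad is (7) with $sH>0$.*

In particular, the second Type 3 window of [2], $c_{\rm vec}>0$, does not pass this test.

If $p\le\rho$, the healthy branch has no ghost at any wavelength. For tensors and vectors this follows from (11) and (15). For scalars we may take $s=1$ and $\mathcal H\ge1$, by time reversal. Minimize over $u_I$ the part of (12) that is quadratic in the momenta $(P,u_I)$. It is positive definite exactly when
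$$
\frac{9\mathcal H^2}{\gamma}+\frac{(k^2-3\mathcal H)^2}{\kappa^2+\frac32\sum\varrho_I}>\frac{k^2}{\Gamma}.
$$
For $k\le3\mathcal H$ the first term suffices. For $k>3\mathcal H$, use $\sum\varrho_I\le6\Gamma(\mathcal H^2-1)$ and the Cauchy–Schwarz inequality to bound the left side below by
$$
\frac{(k^2+3\mathcal Hk-3\mathcal H)^2}{\gamma k^2+\kappa^2+\frac32\sum\varrho_I}\ \ge\ \frac{k^2(k+2\mathcal H)^2}{\Gamma(k^2+9\mathcal H^2)}\ >\ \frac{k^2}{\Gamma}.
$$

### B. Hyperbolic form of the exact equations

From now on we take $\beta=0$, $\gamma>0$, $\Lambda\ge0$, $s=1$, $H>0$, and no fluids. The background has $X_{AB}=x\eta_{AB}$ with $x>0$, and the $\phi^A$ are global coordinates on it.

We use the same coordinates for the perturbed solution, so that $e_A=X_A{}^B\,\partial/\partial\phi^B$. No gauge freedom remains. The unknowns are $Z_A=(\omega_{ABC},X_{AB})$ and the Weyl tensor $C$, with $w$ defined by (1). An index $0$ now denotes contraction with $-\phi^A/|\phi|$, and $a,b$ denote the orthogonal directions.

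Equation (6) fixes the Schouten tensor to be $P_{AB}=\gamma X_{AB}+(\frac\gamma2\phi^2+\frac\Lambda6)\eta_{AB}$. Form the one-forms $\omega_{BC}$, $X_B$ and $P_B$ by contracting the first index with $\theta^A$. The structure equations are
$$
\begin{aligned}
&\Sigma^C\equiv d\theta^C-\theta^B\wedge\omega_B{}^C=0,\qquad \Pi_{BC}\equiv d\omega_{BC}-\omega_B{}^D\wedge\omega_{DC}-\mathcal R_{BC}=0,\\
&\mathcal R_{BC}=\tfrac12C_{CBEA}\,\theta^E\wedge\theta^A+\theta_C\wedge P_B-\theta_B\wedge P_C .
\end{aligned}
$$
Because $X_B=d\phi_B$ is closed, the equivalent set $\mathcal D=(\Pi_{BC}-\omega_{ABC}\Sigma^A,\,-X_{AB}\Sigma^A)$ has components
$$
\mathcal D_{EA}=e_EZ_A-e_AZ_E-r_{EA},
$$
with $r$ polynomial in $\phi$, $Z$ and $C$.

The field equations are equivalent to $\mathcal D=0$ and $\alpha=0$, where $\alpha$ collects
$$
\begin{aligned}
&\alpha^{(1)}_{AB}=X_{[AB]}, &&\alpha^{(2)}_B=w^C{}_{BC},\\
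&\alpha^{(3)}_{ABC}=w_{[AB}{}^DX_{C]D}, &&\alpha^{(4)}=6\Gamma(X+2\phi^2)+w\cdot w+4\Lambda .
\end{aligned}
$$
The last two conditions follow from the others. The third is the exterior derivative of $\theta^B\wedge X_B=0$, and the fourth is (2) with $R=6P^A{}_A$.

With $\alpha^A=\partial\alpha/\partial Z_A$, the chain rule gives
$$
e_E\alpha=N_E+\alpha^A\mathcal D_{EA},\qquad N_E\equiv\alpha^A(e_AZ_E+r_{EA})+\frac{\partial\alpha}{\partial\phi_B}X_{EB}. \tag{16}
$$
For each $E$, we evolve the ten unknowns $Z_E$ by imposing $N_E=0$ for the ten components
$$
\alpha_{\rm ev}=\big(\alpha^{(1)}_{0a},\ \alpha^{(2)}_a,\ \alpha^{(3)}_{0ab},\ \alpha^{(4)}\big).
$$
In the principal coefficients we replace $X_{CD}$ by $X_{(CD)}$. This changes the equations only by multiples of $\alpha^{(1)}$.

To find the principal symbol, take a variation $z=(b_{BC},f_B)$ of $Z_E$ and put
$$
F_{BC}=b_{[B}{}^DX_{C]D}+w_{[BC]}{}^Df_D,\qquad J^A=3\Gamma f^A-w^{BCA}b_{BC}.
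$$
Up to constant factors, the symbol at a covector $\xi$ consists of $\xi_{[0}f_{a]}$, $\xi_Ab^{Aa}$, $\xi_{[0}F_{ab]}$ and $\xi_AJ^A$. Combine these with a second variation $\tilde z$:
$$
\mathcal A(\xi)[\tilde z,z]=\tilde b^{ab}(\xi_0F_{ab}-2\xi_aF_{0b})-2\tilde F_{0b}\,\xi_Ab^{Ab}+\tilde J^a(\xi_0f_a-\xi_af_0)-\tilde f_0\,\xi_AJ^A .
$$
The coefficient of $\xi_a$ is visibly symmetric in $z$ and $\tilde z$. The coefficient of $\xi_0$ equals
$$
(\tilde b^{BC}F_{BC}-\tilde f_AJ^A)-2(\tilde b^{0b}F_{0b}+\tilde F_{0b}b^{0b})+(\tilde J^af_a+\tilde f_aJ^a),
$$
and each bracket is symmetric. On the background,
$$
\mathcal A(dt)[z,z]=x\,(b_{ab}b_{ab}+2b_{0a}b_{0a})+3\Gamma\,(f_0^2+f_af_a)>0. \tag{17}
$$
The system for $Z$ is therefore symmetric hyperbolic near the background. On the trivial tetrad, where $x=0$, this form degenerates.

For the Weyl tensor we use the Bianchi identity,
$$
\mathcal B_{BCD}\equiv\nabla^AC_{ABCD}-\gamma\big(w_{DB}{}^EX_{CE}-w_{CB}{}^EX_{DE}\big)^{\circ}=0. \tag{18}
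$$
The circle removes the trace and the totally antisymmetric part, both of which are multiples of $\alpha$. The source contains no derivatives because $dX_B=0$.

We need two standard facts [16]. First, the ten equations $\mathcal B_{(a|0|b)}={}^*\mathcal B_{(a|0|b)}=0$ are symmetric hyperbolic for $C$. Second, when they hold, $\nabla^B\mathcal B_{BCD}$ is a symmetric hyperbolic operator on the other six components of $\mathcal B$.

The two blocks are coupled only through undifferentiated fields. Together they form a quasilinear symmetric hyperbolic system for
$$
\psi=\big(X_{AB}/x-\eta_{AB},\ \ w/\sqrt x,\ \ C/x\big).
$$
We write $\|\psi\|_N$ for the Sobolev norm of order $N$ on the unit $\mathbb H^3$, using the positive fibre metric defined by the above splitting.

### C. Initial data

On a slice $t=t_0$ the functions $\phi^A$ are known. Prescribe a metric $g_{ij}$ and an extrinsic curvature $\mathcal K_{ij}$ close to the background. In this subsection $D_i$ refers to $g_{ij}$.

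The tetrad components $n^A$ of the unit normal, and the isometry $\theta^A_i$ onto $n^\perp$, are determined by
$$
2\gamma\, n_A\partial_i\phi^A=D^j\mathcal K_{ij}-D_i\mathcal K,\qquad \theta_{A[i}\partial_{j]}\phi^A=0. \tag{19}
$$
The first equation is the momentum constraint of (6). It fixes $n$ algebraically because $\partial_i\phi^A$ has rank three. The second is solved by polar decomposition.

There remain the Hamiltonian constraint and the normal component of $\alpha^{(2)}=0$:
$$
\begin{aligned}
\tfrac12\big(R^{(3)}+\mathcal K^2-\mathcal K_{ij}\mathcal K^{ij}\big)-\Lambda-2\gamma\,\theta_A^i\partial_i\phi^A-3\gamma\phi^2&=0,\\
\mathcal K-\theta^i_A\partial_in^A-3n_A\phi^A&=0.
\end{aligned}\tag{20}
$$
These are two conditions on twelve functions, as required for five dof. The Appendix shows that their solutions determine $\psi(t_0)$, and that its evolution satisfies all the field equations.

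The left sides of (20) define a smooth map $H^{N+2}\to H^N$ of the deviation from the background. To see that its differential is onto, take
$$
\delta g_{ij}=2\zeta g_{ij},\qquad \delta\mathcal K^i{}_j=y\,\delta^i_j+(D^iD_j-\sigma^2\delta^i_j)\chi .
$$
Equation (19) gives $\delta n_i=-D_iy/\gamma x$. The variations of (20) are then
$$
-2D^2\zeta+6(\sigma^2+\gamma x)\zeta+2H\delta\mathcal K,\qquad \delta\mathcal K-3\sigma\zeta+\frac{D^2y}{\gamma x},
$$
where $\delta\mathcal K=3y+(D^2-3\sigma^2)\chi$. Choose $\chi$ so that $\delta\mathcal K=3\sigma\zeta$. The two expressions become $(-2D^2+6\Gamma x)\zeta$ and $D^2y/\gamma x$. Both operators are isomorphisms $H^{N+2}\to H^N$, because $-D^2\ge\sigma^2$ on hyperbolic space.

We now apply the implicit function theorem, and the standard existence, uniqueness and continuous dependence theorem for symmetric hyperbolic systems [20].

**Result 2.** *Let $\gamma>0$, $\Lambda\geq0$, and let $N$ be sufficiently large. Near the background, the vacuum initial data of Type 3 form a smooth submanifold of $H^{N+2}$ whose tangent space consists of all linearized data. On any compact time interval, sufficiently small data have a unique development in the coordinates $\phi^A$, and it depends continuously on them. Every linear solution with $H^{N+2}$ data is tangent to a family of exact solutions.*

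The linear and nonlinear theories therefore have the same five dof, and none is strongly coupled.

### D. Global stability of the flat vacuum

For $\Lambda=0$ the background is $a=t=e^\tau$. Its metric is the Minkowski metric inside a future light cone. In inertial coordinates $y^A$, its tetrad is
$$
\theta^A=-dy^A+\frac{2y^Ay_B}{y^Cy_C}\,dy^B, \tag{21}
$$
and $m^2=4\gamma/t^2$. Set $t_0=1$. The system of Sec. IV B is Lorentz and scale invariant, so it takes the form
$$
\mathcal A^0(\psi)\,\partial_\tau\psi+\mathcal A^i(\psi)D_i\psi=\mathcal S(\psi),\qquad \mathcal S(0)=0. \tag{22}
$$
The coefficients have no explicit dependence on $\tau$ or on position. In particular, $\mathcal A^\mu(0)$ and $\mathcal S'(0)$ are parallel. We combine a high-order growth bound with a low-order decay bound, as is customary for small-data problems.

*High order.* Commute (22) with up to $N$ derivatives. The linear commutators are curvature terms of lower order, and the nonlinear ones obey the Moser inequalities. The energy $E_N\simeq\|\psi\|_N^2$ therefore satisfies
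$$
E_N'\le 2cE_N+C_N\|\psi\|_N\big(\|\psi\|_{N-1}+\|\psi\|_3\|\psi\|_N\big),
$$
where $c>0$ depends only on $\mathcal A^0(0)$ and $\mathcal S'(0)$, and not on $N$. Interpolating $\|\psi\|_{N-1}$, we obtain for small $\|\psi\|_3$
$$
E_N'\le 2(c+1)E_N+C_N\|\psi\|_0^2. \tag{23}
$$

*Low order.* Here $\mathcal H=1$, $a^2x=2$ and $c_V=1$. Equations (11), (15) and (13) all reduce to
$$
\Phi''+2\Phi'+\Omega^2\Phi=0,\qquad \Omega^2=k^2-2+4\gamma,\quad q^2+4\gamma,\quad k^2+4\Gamma,
$$
for $\Phi=h$, $F$ and $\mathcal J$, respectively. In each case $\Omega^2\ge1+4\gamma$. The retarded Green function is $e^{-\tau}\sin(\tau\sqrt{\Omega^2-1})/\sqrt{\Omega^2-1}$, which decays as $e^{-\tau}$ uniformly in the wave number.

The exact tetrad perturbation is $\ell=X/x-\eta$. It obeys the linearized field equations and the linearized gauge condition $\delta\phi^A=0$, with sources that are at least quadratic in $\ell$ and its first two derivatives. Repeat the reduction of Sec. III with these sources.

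No step of that reduction involves an integration in time. The only denominators that depend on the wave number are $k^2$, $\kappa^2$, $q^2$, $q^2+4\gamma$ and $k^2+\Gamma(3+\gamma)$, and all of them are at least 1 on $L^2(\mathbb H^3)$. The return to the gauge $\delta\phi^A=0$ is local, since $X_{AB}$ is invertible.

Hence the three master equations acquire quadratic sources, and $\psi$ is recovered from $\Phi$, $\Phi'$ and the sources with a fixed finite loss of derivatives. Time derivatives in the sources are traded for spatial ones using (22). By Duhamel's formula, there is an integer $j>3$ such that, while $\|\psi\|_j$ is small,
$$
\|\psi(\tau)\|_3\le C_0\Big[e^{-\tau}\|\psi(0)\|_j+\|\psi(\tau)\|_j^2+\int_0^\tau e^{-(\tau-\tau')}\|\psi(\tau')\|_j^2\,d\tau'\Big]. \tag{24}
$$
We may take $C_0\geq1$.

*Closing the estimates.* Fix $N$ so large that $(c+2)(j-3)/(N-3)\le\frac14$, and let $\varepsilon=\|\psi(0)\|_N$. Suppose that $\|\psi\|_3\le3C_0\varepsilon e^{-\tau}$ on $[0,T]$. Then (23) gives $\|\psi\|_N\le C\varepsilon e^{(c+1)\tau}$, and interpolation gives $\|\psi\|_j\le C\varepsilon e^{-3\tau/4}$. Inserting this in (24) yields
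$$
\|\psi\|_3\le(C_0\varepsilon+C\varepsilon^2)e^{-\tau}\le2C_0\varepsilon e^{-\tau}
$$
for small $\varepsilon$, uniformly in $T$. The assumed bound thus holds as long as the solution exists. Since $H^3$ controls the $C^1$ norm, the continuation criterion for symmetric hyperbolic systems makes the solution global.

Finally, along a causal geodesic let $\mathcal E$ be the derivative of $t$ with respect to an affine parameter. The geodesic equation gives $d\ln\mathcal E/dt\le C\varepsilon/t^2$. So $\mathcal E$ is bounded and the affine length is infinite.

**Result 3.** *In Type 3 NGR with $-c_{\rm vec}>c_{\rm ten}>0$, the flat vacuum (21) is nonlinearly stable to the future. There are $N$ and $\varepsilon_0>0$ such that all vacuum data at $t=1$ with $\|\psi\|_N=\varepsilon<\varepsilon_0$, with no symmetry assumed, have a development for all $t\geq1$. It is future causally geodesically complete and satisfies $\|\psi(t)\|_3\le C\varepsilon/t$.*

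## V. Conclusions

We have extended the classification of [2] from the trivial Minkowski tetrad to all FLRW geometries, and carried its one surviving case to the full nonlinear theory. The strong coupling of Type 3 depends on the background. It occurs on the trivial tetrad and in flat and closed universes, where the reference metric built from the torsion vector is degenerate. On the healthy open branch this metric is invertible and all five modes propagate. The flat vacuum of this branch attracts all sufficiently close solutions.

The nonlinear results concern vacuum solutions with Sobolev perturbations on the hyperboloids, and the global one requires $\Lambda=0$. They are classical and do not determine the quantum cutoff. With matter, the vector modes are superluminal:
$$
c_V^2=1+\tfrac34\Big(1+\frac p\rho\Big)\Big(\frac H\sigma-1\Big).
$$
This speed diverges as the spatial curvature tends to zero, which shows how the modes disappear in a flat universe. We have not addressed Solar System screening or constraints from structure growth [21]. The equivalence (5) makes the methods of massive gravity available for both questions.

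## Appendix: Propagation of the constraints

Take a solution of the evolution system of Sec. IV B. We write $\approx$ for equality up to terms that are linear in the undifferentiated quantities $(\mathcal D,\alpha,N,\mathcal B)$, with coefficients depending on the solution. By (16), $e_E\alpha\approx0$.

**Differential identities.** The definitions give $d\Sigma^C\approx\theta^B\wedge\mathcal R_B{}^C=O(\alpha^{(1)})$ and $d\Pi\approx-d^\nabla\mathcal R$. Using $dX_B=0$, we also have
$$
d^\nabla P_B=-\gamma\, w_B{}^C\wedge X_C+O(\Sigma,\alpha).
$$
Comparison with (18) shows that $d^\nabla\mathcal R$ is a multiple of the double dual of $\mathcal B$, plus one-forms wedged with $\Sigma$, plus $O(\alpha)$. Thus $d\mathcal D\approx0$. Moreover $d^\nabla d^\nabla\mathcal R=O(\Pi)$, so $\nabla^B\mathcal B_{BCD}\approx0$.

**Equation for $\mathcal D$.** The evolution equations say that $e_E\alpha_{\rm ev}=\alpha_{\rm ev}^A\mathcal D_{EA}+O(\alpha)$. Apply $e_F$, antisymmetrize in $E$ and $F$, and use $d\mathcal D\approx0$. This gives
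$$
\alpha_{\rm ev}^A\,e_A\mathcal D_{EF}\approx0,
$$
with the same symmetric hyperbolic operator as in Sec. IV B.

**Equation for $N$.** Let $L^Fe_F\alpha$ denote any of $e_{[F}\alpha^{(1)}_{AB]}$, $e^B\alpha^{(2)}_B$ and $e_{[F}\alpha^{(3)}_{ABC]}$. In each case $L^F\alpha^A$ is antisymmetric in $F$ and $A$, and
$$
L^Fe_F\alpha=\tfrac12L^F\alpha^A\mathcal D_{FA}+O(\alpha). \tag{A1}
$$
To check that the remainder is $O(\alpha)$, compute modulo $\mathcal D$:

- $d(\theta^B\wedge X_B)=\theta^B\wedge\omega_B{}^C\wedge X_C$, which is a multiple of $\alpha^{(3)}$ plus $\phi_B\theta^B\wedge\theta^C\wedge X_C$;
- the exterior derivative of this three-form is $-\theta^B\wedge\mathcal R_B{}^C\wedge X_C=O(\alpha^{(1)})$;
- the calculation behind (2) gives $-2e^B\alpha_B^{(2)}=\alpha^{(4)}+O(\alpha^{(2)})$.

Equations (16) and (A1) now imply
$$
L^Fe_FN_E\approx\tfrac12L^F\alpha^A\big(e_E\mathcal D_{FA}+e_F\mathcal D_{AE}+e_A\mathcal D_{EF}\big)\approx0 .
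$$
The evolution components of $N_E$ are $O(\alpha)$. This identity therefore reduces to $e_0N_E\approx0$ for the five remaining components, which belong to $\alpha^{(1)}_{ab}$, $\alpha^{(2)}_0$ and $\alpha^{(3)}_{abc}$.

Altogether, $(\mathcal D,\alpha,N,\mathcal B)$ obeys a linear homogeneous symmetric hyperbolic system. It vanishes if it vanishes initially.

**Initial values.** Data satisfying (19) and (20) fix the tangential part of $Z$, through $\partial_i\phi^A$ and the Gauss–Weingarten equations. Split $\alpha$ with respect to the normal $n$. Five of its components vanish by (19), the second equation of (20), and the exterior derivative of the second equation of (19). The other ten determine $n^AZ_A$, since their Jacobian is invertible by (17). The Gauss–Codazzi equations then determine $C$, their trace conditions being the Hamiltonian and momentum constraints.

Thus $\alpha$ and the pull-back of $\mathcal D$ vanish on the slice. Put $\xi=dt$. For any tangent vector $v$ we have $\mathcal D(v,e_A)=\xi_Az$ for some $z$. Equation (16) gives $\alpha_{\rm ev}^A\xi_Az=0$, so $z=0$ and $\mathcal D=0$.

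Next, $N_E=e_E\alpha=\xi_E\nu$ for some $\nu$ with $\nu_{\rm ev}=0$, and (A1) forces $\nu=0$.

Finally, the Bianchi identity on the slice gives $\xi^B\mathcal B_{BCD}=0$. This is the invertible symbol of $\nabla^B\mathcal B_{BCD}$ acting on the six remaining components, so $\mathcal B=0$.

## References

[1] K. Hayashi and T. Shirafuji, Phys. Rev. D **19**, 3524 (1979).

[2] S. Bahamonde, D. Blixt, K. F. Dialektopoulos and A. Hell, arXiv:2404.02972.

[3] K. Tomonari and D. Blixt, arXiv:2410.15056.

[4] J. Beltrán Jiménez and K. F. Dialektopoulos, arXiv:1907.10038.

[5] K. Tomonari, T. Katsuragawa and S. Nojiri, arXiv:2509.18772.

[6] K. Tomonari, D. Blixt and S. Bahamonde, arXiv:2605.16869.

[7] A. Golovnev, A. N. Semenova and V. P. Vandeev, arXiv:2312.16021.

[8] A. Golovnev, arXiv:2605.22329.

[9] M. Hohmann and C. Pfeifer, arXiv:2203.01856.

[10] S. Bahamonde et al., arXiv:2203.00619.

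[11] C. de Rham, G. Gabadadze and A. J. Tolley, Phys. Rev. Lett. **106**, 231101 (2011).

[12] C. de Rham, M. Fasiello and A. J. Tolley, arXiv:1410.0960.

[13] M. Kenna-Allison, A. E. Gümrükçüoğlu and K. Koyama, arXiv:1912.08560.

[14] C. Deffayet, J. Mourad and G. Zahariade, arXiv:1207.6338.

[15] J. Kożuszek and T. Wiseman, arXiv:2410.19491.

[16] H. Friedrich, Class. Quantum Grav. **13**, 1451 (1996).

[17] L. Andersson and V. Moncrief, arXiv:gr-qc/0303045.

[18] N. A. Ondo and A. J. Tolley, arXiv:1307.4769.

[19] M. Hohmann, arXiv:2008.12186.

[20] T. Kato, Arch. Rational Mech. Anal. **58**, 181 (1975).

[21] S. K. Mishra and B. Mishra, arXiv:2611.18799.
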